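\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Pigeonholes and fixed points over definably complete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An expansion of an ordered field is \emph{definably complete} if it satisfies the least upper bound axiom for definable sets. Fornasiero asked whether the closed, bounded and discrete definable sets in such a structure must obey the pigeonhole principle.

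We show that they need not, even when the structure is locally o-minimal and NIP. In our example the circle is a definable retract of the disc, so Brouwer's fixed point theorem fails as well. A second example satisfies the pigeonhole principle and Brouwer's theorem in every dimension, but not the Borsuk--Ulam theorem. Both come from a transfer theorem which determines exactly which ordered structures occur on closed, bounded and discrete subsets of definably complete fields.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the model theory of ordered fields is that classical analysis often needs the least upper bound axiom only for definable sets. The expansions of ordered fields satisfying this weakened axiom are called \textbf{definably complete}. They include all expansions of the real field, all o-minimal fields, and all ultraproducts of these. Every such structure satisfies definable versions of the basic theorems of calculus \cite{Miller, Servi}, the theorems of Kirszbraun and Helly \cite{AF}, the Baire category theorem \cite{Hier}, and Lebesgue's differentiation theorem \cite{FH}.

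In this setting the role of finite sets is played by the \textbf{pseudofinite} sets, that is, the definable sets which are closed, bounded and discrete. Fornasiero asked whether they satisfy the \emph{pigeonhole principle}: is every definable injection of a pseudofinite set into itself surjective? (See \cite{For1, For2} and the discussion in \cite{Meir}.) The same question can be put for the theorems of topology whose usual proofs rest on counting, beginning with Brouwer's fixed point theorem.

We answer both questions negatively. Let $T$ be any complete o-minimal theory of expansions of real closed fields. We prove the following:

\begin{enumerate}
\item Suppose that every nonempty definable subset of an ordered structure $\fD$ has a least and a greatest element. Then $\fD$ is the full induced structure on a pseudofinite set in a definably complete, locally o-minimal expansion of a model of $T$ (Theorem~\ref{transfer}).

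\item Some model of $T$ has a definably complete, locally o-minimal, NIP expansion in which the pigeonhole principle fails and Brouwer's theorem fails in every dimension $n \geq 2$ (Theorem~\ref{first}).

\item Some model of $T$ has a definably complete, locally o-minimal, NIP expansion which satisfies the pigeonhole principle and Brouwer's theorem in all dimensions, but not the Borsuk--Ulam theorem (Theorem~\ref{second}).
\end{enumerate}

\subsection{Outline of the results}

Our method comes from the last section of Dolich and Goodrick's paper on visceral theories \cite{DG}. They place arbitrary relations on the value set of a valued ordered vector space, and show by a relative quantifier elimination that the vector space remains topologically tame. If the new relations are suitably bounded, it is even locally o-minimal. Thus an auxiliary linear order can carry any combinatorics we like without harming the topology of the main sort. A nontrivial convex valuation is incompatible with definable completeness, so we put the auxiliary order inside the field, as an indiscernible sequence which generates it.

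Section 2 fixes terminology and collects the calculus we need. In Section 3 we prove a cell decomposition relative to the auxiliary order (Proposition~\ref{cells}) and deduce the transfer theorem. We then show, in any definably complete field, that a bijection between pseudofinite sets gives a homotopy between loops in the circle (Lemma~\ref{homotopy}). For the fields we construct there is a converse: Brouwer's theorem holds exactly when no pseudofinite set is in definable bijection with itself minus a point (Theorem~\ref{brouwer}). In Section 4 we build two explicit auxiliary orders from an irrational rotation.

\subsection{Comparison with earlier work}

The closest result is due to Meir \cite{Meir}. Answering a question of Schoutens \cite{Sch}, he constructed a definably complete, locally o-minimal expansion of a dense linear order in which the pigeonhole principle fails. His structure is not a field, so it gives only a partial answer to Fornasiero's question. Our Example~\ref{ex1} is in the same spirit as his, and his discrete set could replace it in all but the assertion about NIP. What is new in Theorem~\ref{first} is the passage to fields and the topological conclusion.

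Rennet \cite{Ren} proved that no recursive list of axioms captures the common theory of o-minimal fields in a language with an extra symbol. Hence some sentence true in all o-minimal fields fails in a definably complete, locally o-minimal one, but this does not decide any of the principles considered here. Brouwer's theorem does hold in o-minimal fields (see \cite{BO}). We know of no earlier result deciding it for definably complete fields.

Our description of definable sets has the same form as that of Friedman and Miller \cite{FM} for expansions of the real field by sparse sets. Over the reals, however, every pseudofinite set is finite. Predicates for indiscernible sequences were studied by Baldwin and Benedikt \cite{BB}. For finite sets of parameters, Proposition~\ref{cells} is the familiar distal cell decomposition of o-minimal structures (see \cite{CGS}).

There are close parallels in complexity theory. Ajtai showed that bounded induction with a new relation symbol does not prove the pigeonhole principle \cite{Aj1}, and that the pigeonhole principle does not yield the parity principle \cite{Aj2}. Papadimitriou \cite{Pap} tied the theorems of Brouwer and Borsuk--Ulam to directed and undirected parity arguments, and the two-dimensional cases are treated in \cite{CD, ABB}. These results suggested the statements of Proposition~\ref{fail} and Theorem~\ref{second}, although the proofs do not use them. One direction of Theorem~\ref{brouwer} adapts Hirsch's path-following argument \cite{Hirsch}.

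\section{Definably Complete Fields}

This section contains only standard material. Let $\fR = (R, +, \cdot, <, \ldots)$ be an expansion of an ordered field. ``Definable'' allows parameters unless we say otherwise. We write $B^n$ for the closed unit ball of $R^n$ and $S^{n-1}$ for its boundary, and we identify $R^2$ with the field $R[i]$.

\begin{definition}
The structure $\fR$ is \emph{definably complete} if every nonempty bounded definable subset of $R$ has a supremum. It is \emph{locally o-minimal} if for every definable $X \subseteq R$ and $a \in R$ there is $\varepsilon > 0$ such that each of $(a - \varepsilon, a)$ and $(a, a+\varepsilon)$ is contained in $X$ or disjoint from $X$. A subset of $R^n$ is \emph{pseudofinite} if it is definable, closed, bounded and discrete.
\end{definition}

\begin{definition}
We say that $\fR$ satisfies:
\begin{enumerate}
\item the \emph{pigeonhole principle} if every definable injection from a pseudofinite set to itself is surjective;
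\item \emph{Brouwer's theorem in dimension $n$} if every continuous definable map $B^n \to B^n$ has a fixed point;
\item the \emph{Borsuk--Ulam theorem} if for every continuous definable $f : S^2 \to R^2$ there is $x$ with $f(x) = f(-x)$.
\end{enumerate}
\end{definition}

For the rest of the section, $\fR$ is definably complete.

\begin{fact}[see \cite{Miller, Servi, AF}]\label{calculus}
The field $R$ is real closed, and intervals are definably connected. A continuous definable map on a closed and bounded set is uniformly continuous and has closed and bounded image. The mean value theorem and the implicit function theorem hold for definable $C^1$ maps.
\end{fact}

\begin{lem}\label{gap}
If $X \subseteq R$ is pseudofinite, then the distances between distinct points of $X$ have a positive lower bound.
\end{lem}

\begin{proof}
The set $I$ of all $t$ such that the conclusion holds for $X \cap (-\infty, t]$ is a nonempty definable initial segment of $R$. Suppose that it has a supremum $t_0$. Choose $\delta > 0$ with $X \cap (t_0 - 2\delta, t_0 + 2\delta) \subseteq \{t_0\}$. From $t_0 - \delta \in I$ we get $t_0 + \delta \in I$, a contradiction. So $I = R$, which suffices since $X$ is bounded.
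\end{proof}

Convolution is not available in $\fR$, but functions can be smoothed by the method of Moreau and Lasry--Lions \cite{LL}. We check that it needs only definable completeness.

\begin{lem}\label{smooth}
Let $B \subseteq R^n$ be a closed ball, $f : B \to R$ continuous and definable, and $\varepsilon > 0$. Then some definable $C^1$ function on $R^n$ is within $\varepsilon$ of $f$ on $B$.
\end{lem}

\begin{proof}
Put $u(x) = \max_{y \in B} (f(y) - c|x-y|^2)$. Since $f$ is bounded and uniformly continuous, we have $f \leq u \leq f + \varepsilon/2$ on $B$ when $c$ is large. The function $v(x) = u(x) + c|x|^2$ is a maximum of affine functions with bounded slopes, so it is convex and has a Lipschitz constant $\lambda$. For $M > 0$ put
\[ w(x) = \min_{z \in R^n} \left( v(z) + \tfrac{M}{2}|x-z|^2 \right). \]
The minimum is attained, and by strict convexity it is attained at a unique point $p(x)$. Also $v - \lambda^2/(2M) \leq w \leq v$. So for large $M$ the function $w(x) - c|x|^2$ is within $\varepsilon$ of $f$ on $B$, and it remains to see that $w$ is $C^1$.

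Comparing $p(x)$ with nearby points of the segment from $p(x)$ to $z$ gives
\[ v(z) \geq v(p(x)) + M\langle x - p(x), z - p(x) \rangle. \]
Adding two instances of this yields $|p(x) - p(x')|^2 \leq \langle x - x', p(x) - p(x') \rangle$, so $p$ is $1$-Lipschitz. Taking $z = p(x)$ in the definition of $w(x')$, we get
\[ w(x') - w(x) \leq M \langle x - p(x), x' - x \rangle + \tfrac{M}{2}|x' - x|^2. \]
Together with the same inequality for $x$ and $x'$ interchanged, this shows that $w$ is differentiable with the continuous gradient $M(x - p(x))$.
\end{proof}

\section{Cell Decomposition and Fixed Points over Inductive Orders}

We first isolate the property required of the auxiliary order.

\begin{definition}
An \emph{inductive order} is an infinite linearly ordered structure $\fD = (D, <, \ldots)$ in which every nonempty definable subset of $D$ has a least and a greatest element.
\end{definition}

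Such an order is discrete and has endpoints. Any infinite pseudofinite subset of a definably complete field, equipped with its order and any definable relations, is an inductive order, because its definable subsets are closed and bounded.

\begin{lem}\label{extrema}
In an inductive order, every definable total preorder on a nonempty definable set $Y \subseteq D^k$ has a greatest and a least element.
\end{lem}

\begin{proof}
By symmetry we need only find a greatest element. We use induction on $k$, the case $k=0$ being trivial. Let $Y_{\leq t} = \{y \in Y : y_1 \leq t\}$. If the Lemma fails, there is a least $t \in D$ such that $Y_{\leq t}$ is nonempty and has no greatest element. Now $Y_{\leq t}$ is the union of $\{y \in Y : y_1 < t\}$ and $\{y \in Y : y_1 = t\}$. Each of these is empty or has a greatest element, the first by discreteness and the choice of $t$, and the second by induction. This is a contradiction.
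\end{proof}

\textbf{Throughout this section we fix an inductive order $\fD$ and a complete o-minimal $\cL$-theory $T$ extending the theory of real closed ordered fields.} We use the basic theory of o-minimal fields from \cite{vdD}, in particular definable choice and $C^1$ cell decomposition.

By Ramsey's theorem and compactness, some model of $T$ contains a strictly increasing indiscernible sequence indexed by $(D,<)$. We identify this sequence with $D$ and let $R$ be its definable closure, which is a model of $T$ by definable choice.

\begin{definition}
Let $\fR(\fD)$ be the expansion of the $\cL$-structure $R$ by a predicate for $D$ and by all sets $\emptyset$-definable in $\fD$. A \emph{$\fD$-family} in $R^n$ is a family of fibers $(Z_d)_{d \in Y}$, where $Z \subseteq R^{k+n}$ is $\cL$-definable without parameters and $Y \subseteq D^k$ is definable in $\fD$.
\end{definition}

\begin{thm}\label{transfer}
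The following hold in $\fR(\fD)$.
\begin{enumerate}
\item The definable subsets of $R^n$ are exactly the unions of $\fD$-families.
\item Every definable subset of $D^n$ is definable in $\fD$.
\item The structure $\fR(\fD)$ is definably complete and locally o-minimal.
\item A set is pseudofinite if and only if it is the image of a definable subset of some $D^k$ under a definable map. Every such set is in definable bijection with a definable subset of some $D^k$, and also with a pseudofinite subset of $R$.
\end{enumerate}
\end{thm}

Before the proof we need a lemma and a cell decomposition. Below, $\cL$-formulas have no parameters.

\begin{lem}\label{trace}
\begin{enumerate}
\item If $Z \subseteq R^k$ is $\cL$-definable with parameters, then $Z \cap D^k$ is definable in $(D,<)$. If $Z$ needs no parameters, then neither does $Z \cap D^k$.
\item Let $b_1, \ldots, b_r : R^k \to R$ be $\cL$-definable with parameters, and let $B = \bigcup_i b_i[D^k]$. Then for every $t \in R$, each of $B$, $B \cap (-\infty, t)$ and $B \cap (t, \infty)$ is empty or has a least and a greatest element.
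\end{enumerate}
\end{lem}

\begin{proof}
As $R$ is the definable closure of $D$, the set $Z$ is defined over a finite tuple $e$ from $D$. By indiscernibility, whether $d \in D^k$ lies in $Z$ depends only on the order type of $(d,e)$. This proves (1). For (2), the conditions $b_i(d) < t$, $b_i(d) > t$ and $b_i(d) \leq b_i(d')$ are definable in $\fD$ by (1), so Lemma~\ref{extrema} applies.
\end{proof}

Let $\Delta$ be a finite set of $\cL$-formulas $\varphi(x;y)$, with $x$ of length $n$. Call $C \subseteq R^n$ \emph{$\Delta$-homogeneous} if $\varphi(x;d)$ has constant truth value on $C$ for every $\varphi \in \Delta$ and every tuple $d$ from $D$.

\begin{prop}\label{cells}
For every such $\Delta$ there is a finite set $\Psi$ of $\cL$-formulas $\psi(x;z)$ such that $R^n$ is covered by $\Delta$-homogeneous sets of the form $\psi(R^n;e)$, with $\psi \in \Psi$ and $e$ a tuple from $D$.
\end{prop}

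\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. Write $x = (x',t)$. We may assume that all formulas of $\Delta$ have the same tuple $y$. By o-minimality there are $\cL$-definable functions $b_1(x';y), \ldots, b_r(x';y)$, without parameters and with $r \geq 1$, whose values include all boundary points of the sets $\varphi(x',R;y)$ for $\varphi \in \Delta$. By a \emph{test function} we mean one of
\[ \tfrac12\big(b_i(x';y') + b_j(x';y'')\big), \qquad b_i(x';y') - 1, \qquad b_i(x';y') + 1. \]
Let $\Delta'$ consist of the formulas $b_i(x';y') < b_j(x';y'')$ and the formulas $\varphi(x', \tau(x';y',y'');y)$, for $\varphi \in \Delta$ and $\tau$ a test function. Let $\Psi'$ be given by induction for $\Delta'$.

Fix $(a',t) \in R^n$ and a $\Delta'$-homogeneous set $C' = \psi'(R^{n-1};e')$ containing $a'$, with $\psi' \in \Psi'$. Let $B$ be the set of all values $b_i(a';d)$ with $d$ from $D$. By Lemma~\ref{trace}(2), either $t \in B$, or $t$ lies between two consecutive elements of $B$, or $t$ lies below $\min B$ or above $\max B$. Accordingly, let $C$ be the set of $(x',u) \in C' \times R$ satisfying the corresponding one of
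\[ u = b_i(x';d), \quad b_i(x';d) < u < b_j(x';d'), \quad u < b_i(x';d), \quad u > b_i(x';d). \]
Then $(a',t) \in C$. The ordering of all the values $b_l(x';d'')$, with $d''$ from $D$, is the same for every $x' \in C'$. Hence each fiber $C_{x'}$ is a single point or an open interval containing none of these values. So each instance of $\Delta$ over $D$ is constant on $C_{x'}$, and its truth value there is its value at the evident test function. By $\Delta'$-homogeneity, that value does not depend on $x' \in C'$. Thus $C$ is $\Delta$-homogeneous. Only finitely many formulas are needed to define the sets $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
(1) The unions of $\fD$-families are definable. They include all sets $\cL$-definable with parameters (take $Y$ to be a point) and all sets definable in $\fD$ (take $Z_d = \{d\}$). They are closed under products, permutations of coordinates and projections. They are also closed under finite unions, since two families can be merged by adding two index coordinates and letting their equality decide which family is meant.

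It remains to treat the complement of $X = \bigcup_{d \in Y} Z_d$. Apply Proposition~\ref{cells} to the formula $x \in Z_y$, and for $\psi \in \Psi$ let $Y_\psi$ be the set of tuples $e$ from $D$ such that
\[ \psi(R^n;e) \cap Z_d = \emptyset \quad \text{for all } d \in Y. \]
This set is definable in $\fD$ by Lemma~\ref{trace}(1). A homogeneous set containing a point outside $X$ is disjoint from $X$. Therefore
\[ R^n \setminus X = \bigcup_{\psi \in \Psi} \bigcup_{e \in Y_\psi} \psi(R^n;e). \]

(2) This follows from (1) and Lemma~\ref{trace}(1). Combined with Lemma~\ref{extrema}, it shows that every definable function from a nonempty subset of $D^k$ to $R$ has a maximum and a minimum.

(3) Let $X = \bigcup_{d \in Y} Z_d \subseteq R$, where we may assume that no $Z_d$ is empty. If $X$ is nonempty and bounded, the maximum of $d \mapsto \sup Z_d$ is the supremum of $X$. The boundary points of the sets $Z_d$ lie in a set $B$ as in Lemma~\ref{trace}(2). So each $a \in R$ has an open interval on either side of it which misses $B$. Such an interval is contained in or disjoint from each $Z_d$, and hence is contained in or disjoint from $X$.

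(4) Suppose that $X$ is a definable image of a subset of $D^k$. For any $a$, the function $|x - a|$ has a maximum and a minimum on $X \setminus \{a\}$ if this set is nonempty. So $X$ is bounded, closed and discrete. Conversely, if $X = \bigcup_{d \in Y} Z_d$ is pseudofinite, then each $Z_d$ is discrete. By o-minimality the $Z_d$ are then finite and of bounded size. Listing each of them lexicographically, we obtain $X$ as a definable image of a subset of $D^{k+1}$.

Choosing lexicographically least preimages turns such a surjection into a bijection. Finally, by Lemma~\ref{gap} the map $d \mapsto \sum_i M^i d_i$ is injective on $D^k$ for all sufficiently large $M \in R$.
\end{proof}

In particular, definable completeness imposes nothing on pseudofinite sets beyond the existence of least and greatest elements.

\begin{cor}
An infinite ordered structure is isomorphic to a pseudofinite subset of a definably complete field, equipped with its order and some definable relations, if and only if it is an inductive order.
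\end{cor}

To preserve NIP we use two known results.

\begin{fact}\label{nipfact}
Let $M$ be an NIP structure and $A \subseteq M$.
\begin{enumerate}
\item \textup{(Chernikov and Simon \cite{CS})} Suppose that the structure induced on $A$ by the $\emptyset$-definable sets of $M$ is NIP. Suppose also that every formula of the pair $(M,A)$ is equivalent to a formula of $M$ preceded by quantifiers ranging over $A$. Then $(M,A)$ is NIP.
\item \textup{(Jahnke and Simon \cite{JS})} Suppose that $A$ is $\emptyset$-definable and stably embedded. If its induced structure is expanded to an NIP structure, then the corresponding expansion of $M$ is NIP.
\end{enumerate}
\end{fact}

\begin{prop}\label{nip}
If $\fD$ is NIP, then so is $\fR(\fD)$.
\end{prop}

\begin{proof}
First apply Theorem~\ref{transfer} to the pure order $(D,<)$. The proof of part (1) introduces no parameters, so every formula of $(R,D)$ is equivalent to an $\cL$-formula preceded by quantifiers over $D$. The structure induced on $D$ is that of a pure linear order, which is NIP. So $(R,D)$ is NIP by Fact~\ref{nipfact}(1).

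Given an $\cL$-formula $\varphi(x;y)$, take $\Psi$ as in Proposition~\ref{cells}. For $\psi \in \Psi$, let $c_\psi(z)$ be an $\cL$-definable function without parameters which picks a point of $\psi(R^n;z)$ whenever there is one. For every $a$ there are $\psi \in \Psi$ and $e$ from $D$ such that $\varphi(a;y)$ and $\varphi(c_\psi(e);y)$ have the same solutions in $D$. This is a first-order property of $(R,D)$, so $D$ is stably embedded in every model of its theory. Now Fact~\ref{nipfact}(2) applies.
\end{proof}

\subsection{From bijections to homotopies}

The results of this subsection hold in every definably complete field $\fR$. We regard $S^1$ as a multiplicative subgroup of $R[i]$. Define $w : R \to S^1$ by
\[ w(t) = (1 - 2t) + 2i\sqrt{t(1-t)} \quad \text{for } 0 \leq t \leq 1, \]
with $w(t) = 1$ for $t \leq 0$ and $w(t) = -1$ for $t \geq 1$. Put $e(t) = w(t)^2$. Then $e$ is continuous, equals $1$ outside $(0,1)$, and maps $[0,1)$ bijectively onto $S^1$.

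Fix $N \in R$ with $N \geq 1$. A \emph{loop} is a continuous definable map $\ell : [0,N] \to S^1$ with $\ell(0) = \ell(N) = 1$. We write $\ell \simeq \ell'$ if there is a continuous definable homotopy through loops from $\ell$ to $\ell'$. This is an equivalence relation compatible with pointwise multiplication. A \emph{parametrization} is a loop which maps $[0,N)$ bijectively onto $S^1$.

\begin{remark}\label{disc}
If $\ell \simeq 1$ and $\pi$ is a parametrization, then there is a continuous definable $F : B^2 \to S^1$ with $F \circ \pi = \ell$. Indeed, take a homotopy $h$ with $h(0,\cdot) = 1$ and $h(1,\cdot) = \ell$, and put $F(r\pi(b)) = h(r,b)$. This is well defined. It is continuous because, by Fact~\ref{calculus}, the map $(r,b) \mapsto r\pi(b)$ sends closed definable subsets of $[0,1] \times [0,N]$ to closed sets.
\end{remark}

Call a definable set $P \subseteq [0,N-1]$ \emph{spaced} if its distinct points are at distance at least $2$. For such a set, define
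\[ \ell_P(b) = \prod_{x \in P} e(b - x). \]
Near any given $b$, all but at most one of the factors are identically $1$. So the product makes sense and defines a loop, which makes one turn for each point of $P$.

\begin{lem}\label{homotopy}
If $P$ and $Q$ are spaced and there is a definable bijection $s : P \to Q$, then $\ell_P \simeq \ell_Q$.
\end{lem}

\begin{proof}
For $(a,b) \in [0,N]^2$ put
\[ \Phi_s(a,b) = \prod_{x \in P} e\big(\min\{a - x,\ b - s(x)\}\big). \]
The factor indexed by $x$ equals $1$ unless $a - x \in (0,1)$ or $b - s(x) \in (0,1)$. Since $P$ and $Q$ are spaced and $s$ is injective, on any square of side $1/2$ all but at most two factors are identically $1$. Hence $\Phi_s$ is well defined, definable and continuous. On the sides of $[0,N]^2$ we have
\[ \Phi_s(0,b) = \Phi_s(a,0) = 1, \qquad \Phi_s(a,N) = \ell_P(a), \qquad \Phi_s(N,b) = \ell_Q(b). \]
Define $\Phi_{\mathrm{id}}$ in the same way from the identity map of $P$. The quotient $\Phi_{\mathrm{id}}/\Phi_s$ equals $1$ when $a = 0$, $b = 0$ or $b = N$, and it equals $\ell_P(b)/\ell_Q(b)$ when $a = N$. With $a/N$ as the time parameter, it shows that $1 \simeq \ell_P/\ell_Q$.
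\end{proof}

\begin{prop}\label{fail}
Let $X, Y, Z \subseteq R$ be pseudofinite.
\begin{enumerate}
\item If $X$ is in definable bijection with $X \setminus \{x_0\}$ for some $x_0 \in X$, then there is a continuous definable retraction $B^2 \to S^1$, and Brouwer's theorem fails in every dimension $n \geq 2$.
\item If the disjoint unions $Y \sqcup Y \sqcup \{0\}$ and $Z \sqcup Z$ are in definable bijection, then the Borsuk--Ulam theorem fails.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{gap}, after an affine change of coordinate and a choice of $N$, the set $X$ is spaced. Since $\ell_X(b) = e(b - x_0)\,\ell_{X \setminus \{x_0\}}(b)$, Lemma~\ref{homotopy} gives $e(b - x_0) \simeq 1$. The maps
\[ b \mapsto e\big((1-r)(b - x_0) + rb/N\big), \qquad 0 \leq r \leq 1, \]
are loops, because the argument is at most $0$ for $b = 0$ and at least $1$ for $b = N$. So the parametrization $\pi(b) = e(b/N)$ satisfies $\pi \simeq 1$. Remark~\ref{disc} gives $F : B^2 \to S^1$ with $F \circ \pi = \pi$, and this is a retraction. The map $x \mapsto (-F(x_1,x_2),0,\ldots,0)$ from $B^n$ to itself has no fixed point.

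(2) Choose $L \geq 4$ and affine coordinates so that $Y$ and $Z$ are spaced subsets of $[2,L-2]$, and let $N = 2L$. The sets
\[ P = \{0\} \cup Y \cup (Y + L), \qquad Q = Z \cup (Z + L) \]
are spaced and in definable bijection. Put $m = \ell_{P \setminus \{0\}}/\ell_Q$. Then $e \cdot m \simeq 1$ by Lemma~\ref{homotopy}, and $m(b+L) = m(b)$ for $b \in [0,L]$. The loops $b \mapsto w(b)w(b - rL)$, for $0 \leq r \leq 1$, join $e$ to $k(b) = w(b)w(b-L)$. Hence $k \cdot m \simeq 1$.

Take the parametrization $\pi(b) = w(b/L)\,w(b/L - 1)$. For $b \in [0,L]$ we have $k(b+L) = -k(b)$ and $\pi(b+L) = -\pi(b)$. So Remark~\ref{disc}, applied to $k \cdot m$, gives $F : B^2 \to S^1$ with $F(-z) = -F(z)$ for $z \in S^1$. For $(z,t) \in S^2$ define
\[ f(z,t) = \begin{cases} F(z) & \text{if } t \geq 0, \\ -F(-z) & \text{if } t \leq 0. \end{cases} \]
This map is continuous, odd and nowhere zero, so it never takes the same value at antipodal points.
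\end{proof}

\subsection{A criterion for Brouwer's theorem}

We return to $\fR(\fD)$, where Proposition~\ref{fail}(1) has a converse. The next Lemma will supply regular values.

\begin{lem}\label{small}
If $(V_d)_{d \in Y}$ is a $\fD$-family in $R^m$ and each $V_d$ has o-minimal dimension less than $m$, then $\bigcup_{d \in Y} V_d \neq R^m$.
\end{lem}

\begin{proof}
For $m = 0$ every $V_d$ is empty. For $m > 0$, let $V'_d \subseteq R^{m-1}$ be the set of points over which $V_d$ has an infinite fiber. It has dimension less than $m-1$, so by induction some $u$ lies in no $V'_d$. The fibers of the sets $V_d$ over $u$ are finite and of bounded size. Their union is pseudofinite by Theorem~\ref{transfer}(4), and so is not all of $R$.
\end{proof}

\begin{thm}\label{brouwer}
The following are equivalent:
\begin{enumerate}
\item $\fR(\fD)$ satisfies Brouwer's theorem in every dimension.
\item $\fR(\fD)$ satisfies Brouwer's theorem in dimension $2$.
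\item In $\fD$, no definable set $X \subseteq D^k$ is in definable bijection with $X$ minus one of its points.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{transfer}(4) and Proposition~\ref{fail}(1). Suppose that (1) fails, and let $f : B^n \to B^n$ be continuous and definable with no fixed point. Then $n \geq 2$, as intervals are definably connected. By parts (2) and (4) of Theorem~\ref{transfer}, it is enough to find a pseudofinite set $P$, a point $q \in P$, and a definable bijection $P \to P \setminus \{q\}$.

Extend $f$ to $R^n$ by composing with the radial retraction onto $B^n$. Let $\chi : R^n \to [0,1]$ be a semialgebraic $C^1$ function which is $1$ for $|x| \leq 2$ and $0$ for $|x| \geq 3$. Then $x - \chi(x)f(x)$ never vanishes, so its norm has a positive minimum on $\{|x| \leq 3\}$. Replacing $f$ by a close enough approximation from Lemma~\ref{smooth}, we get a definable $C^1$ map
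\[ G : R^n \to R^n \setminus \{0\} \quad \text{with } G(x) = x \text{ for } |x| \geq 3. \]
On the open set where $G_n > 0$, put $g = (G_1, \ldots, G_{n-1})/G_n$.

\begin{claim}
There is $u \in R^{n-1}$ such that the derivative of $g$ is surjective at every point of $g^{-1}(u)$.
\end{claim}

Write $\{(x,g(x)) : x \text{ is a critical point of } g\}$ as the union of a $\fD$-family $(Z_d)$, and let $V_d$ be the projection of $Z_d$ to $R^{n-1}$. Suppose that some $V_d$ has interior. By definable choice and $C^1$ cell decomposition in the $\cL$-structure $R$, there is a $C^1$ map $c$ on a nonempty open set with $(c(u),u) \in Z_d$ for all $u$. Then $g \circ c$ is the identity, which by the chain rule is impossible at critical points. So Lemma~\ref{small} applies, and the Claim follows.

\medskip

Fix such a $u$ and let $C = g^{-1}(u)$. As $G$ has no zero, $C$ is the preimage under $G$ of the closed ray through $(u,1)$. Thus $C$ is closed, and it coincides with that ray where $|x| \geq 3$. Let $C_0 = C \cap \{|x| \leq 4\}$, and let $q$ be the unique point of $C$ of norm $4$.

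The signed maximal minors of the derivative of $g$ form a continuous definable vector field $\tau$ on $C$ which spans the kernel of that derivative. Changing its sign if necessary, we assume that $\tau(q)$ points towards the origin. By an \emph{arc} we mean the image of a definable $C^1$ map $\gamma : (a,b) \to C$ such that $\gamma_j(t) = t$ for some coordinate $j$. By the implicit function theorem, each point of $C$ has a neighborhood in $C$ which is an arc. Along any arc, $\gamma'$ is a nonzero multiple of $\tau$, and the sign of the multiplier is constant. It follows that every arc is open in $C$, and that $\tau$ orients all arcs compatibly.

Write $C_0$ as the union of a $\fD$-family. Each member locally projects injectively to a line, so it has dimension at most $1$. By $C^1$ cell decomposition we may assume that each member is a point or an $\cL$-definable arc. Each of these arcs is bounded, so by o-minimality it has two distinct endpoints, and these lie in $C_0$. Let $P$ consist of $q$, the points which occur as members of the family, and the endpoints of its arcs. By Theorem~\ref{transfer}(4), $P$ is pseudofinite.

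Call an open subarc of a member of the family an \emph{edge} if it is disjoint from $P$ and both its endpoints lie in $P$. The edges form a definable family, and $\tau$ gives each edge a tail and a head. The edges cover $C_0 \setminus P$, because coordinate functions attain their extrema on nonempty definable subsets of $P$. Each edge is definably connected, and is open and closed in $C_0 \setminus P$. Hence distinct edges are disjoint, and every nonempty definably connected subset of $C_0 \setminus P$ lies in a unique edge.

Let $p \in P \setminus \{q\}$. A small punctured neighborhood of $p$ in $C_0$ misses $P$ and consists of two arcs, one directed away from $p$ and one towards it. So $p$ is the tail of exactly one edge and the head of exactly one edge. In the same way, $q$ is the tail of exactly one edge and the head of none. Sending the tail of each edge to its head is the required bijection $P \to P \setminus \{q\}$.
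\end{proof}

\section{Examples of Inductive Orders}

We now construct the two orders to which the results of Section 3 will be applied. Let $(D,<)$ be an infinite discrete linear order with endpoints. In this section an \emph{interval} is a set $[a,b] \subseteq D$ with $a \leq b$ in $D$. The finite unions of intervals form a Boolean algebra. Let $S$ be the successor function, extended by $S(\max D) = \min D$.

\begin{lem}\label{qe}
Let $\cF$ be a set of maps $D \to D$ which is closed under composition and contains $S$, $S^{-1}$ and all constant maps. Suppose that for every $g \in \cF$:
\begin{enumerate}
\item[(a)] $D$ has a finite partition into intervals, on each of which $g$ is either constant or a monotone bijection onto an interval whose inverse is the restriction of a member of $\cF$; and
\item[(b)] $\{x : g(x) < x\}$ is a finite union of intervals.
\end{enumerate}
Then $(D,<,\cF)$ is an NIP inductive order with quantifier elimination. Moreover, for each formula $\varphi(x;y)$ with $x$ a single variable there are finitely many terms $t_i(y)$ such that every set $\varphi(D;b)$ is a union of intervals of the form $[t_i(b),t_j(b)]$.
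\end{lem}

\begin{proof}
By (a), preimages of intervals under members of $\cF$ are finite unions of intervals. For $g,h \in \cF$, the set $\{x : g(x) < h(x)\}$ is also such a union. This is clear on a piece where $h$ is constant. On a piece where $h$ has inverse $k$, it is the preimage under $h$ of $\{y : g(k(y)) < y\}$, and (b) applies.

Equality can be expressed using $<$. So the remaining atomic formulas involving $x$ are $g(x) < t$ and $t < g(x)$, where $t$ is a term not involving $x$. They define finite unions of intervals. The endpoints are among the endpoints of the pieces of $g$ and the elements $S^j(k(t))$, where $|j| \leq 1$ and $k$ is one of the local inverses of $g$. Taking Boolean combinations only requires adding $\min D$, $\max D$, and successors and predecessors of endpoints. This proves the last assertion for quantifier-free $\varphi$.

For such $\varphi$, the formula $\exists x\, \varphi(x;y)$ is then equivalent to $\bigvee_i \varphi(t_i(y);y)$. So quantifiers can be eliminated, and the structure is an inductive order. Finally, the instances of a formula $g(x) < h(y)$ form a chain under inclusion, and NIP is preserved by Boolean combinations.
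\end{proof}

Condition (a) is preserved under composition, so it is enough to check it on generators of $\cF$.

Both examples live inside the polynomial ring $\Lambda = \R[H]$, ordered so that $H > \R$. For $x = \theta H + q$ with $\theta \in \R$ and $q \in \Q$, we write $\theta(x) = \theta$, and we write $x \bmod H$ for the element of $x + \Z H$ in $[0,H)$. Fix an irrational $\alpha \in (0,1)$.

\begin{example}\label{ex1}
Let $D_1 = \{x \in \R H + \Z : 0 \leq x < H\}$, and let $\rho(x) = (x + \alpha H) \bmod H$. Let $\iota : D_1 \to D_1 \setminus \{0\}$ be the order isomorphism which adds $1$ to the elements of $\N$ and fixes everything else. Put
\[ s = \iota \circ \rho. \]
Then $s$ is a bijection from $D_1$ onto $D_1 \setminus \{0\}$. It restricts to increasing bijections
\[ [0,(1-\alpha)H - 1] \to [\alpha H, H-1] \quad \text{and} \quad [(1-\alpha)H, H-1] \to [1, \alpha H - 1]. \]
Extend $s^{-1}$ by setting $s^{-1}(0) = 0$. Let $\cF_1$ be generated under composition by $S^{\pm 1}$, $s^{\pm 1}$ and the constant maps, and let $\fD_1 = (D_1,<,\cF_1)$. The maps $\iota$ and $\rho$ are not part of the structure.
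\end{example}

\begin{prop}\label{d1}
The structure $\fD_1$ is an NIP inductive order.
\end{prop}

\begin{proof}
Condition (a) of Lemma~\ref{qe} is clear for the generators, and (b) is clear for constant maps. So let $g$ be a composition of the maps $S^{\pm 1}$ and $s^{\pm 1}$. These maps are finite-to-one. Outside finite sets, $s$ and $s^{-1}$ are mutually inverse and commute with $S$, because an increasing bijection between intervals preserves successors. Hence $g$ agrees outside a finite set with $S^m s^n$ for some $m,n \in \Z$. Finite sets do not affect (b), and the case $n = 0$ is immediate.

Suppose that $n \neq 0$, and let $\beta \in (0,1)$ be the fractional part of $n\alpha$. For all but finitely many $x$ we have $\theta(g(x)) \equiv \theta(x) + \beta \pmod 1$. Choose a real $\eta$ with $0 < 2\eta < \min\{\beta, 1-\beta\}$, and cut $D_1$ into three intervals at the points $(1 - \beta \pm \eta)H$. With finitely many exceptions, $g(x) > x$ on the first interval and $g(x) < x$ on the third. On the middle interval, again with finitely many exceptions,
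\[ \eta < \theta(x) < 1 - \eta \quad \text{and} \quad \theta(g(x)) \in [0,\eta] \cup [1-\eta,1]. \]
There $g(x) < x$ is equivalent to $g(x) < (1-\beta)H$, which defines a finite union of intervals by (a).
\end{proof}

We can now answer Fornasiero's question.

\begin{thm}\label{first}
Let $T$ be a complete o-minimal theory of expansions of real closed fields. Some model of $T$ has a definably complete, locally o-minimal, NIP expansion in which:
\begin{enumerate}
\item a pseudofinite subset of $R$ is in definable bijection with itself minus a point, so the pigeonhole principle fails;
\item $S^1$ is a definable retract of $B^2$, and Brouwer's theorem fails in every dimension $n \geq 2$;
\item the Borsuk--Ulam theorem fails, and $S^2$ carries a continuous definable tangent vector field with no zero.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\fR(\fD_1)$. It is definably complete, locally o-minimal and NIP by Theorem~\ref{transfer} and Propositions~\ref{nip} and~\ref{d1}. The set $D_1$ is pseudofinite, so $s$ witnesses (1). Proposition~\ref{fail}(1) gives (2).

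Let $F : B^2 \to S^1$ be the retraction. It is odd on $S^1$, so the last step in the proof of Proposition~\ref{fail}(2) refutes the Borsuk--Ulam theorem. Finally, identify $S^2$ with $R[i] \cup \{\infty\}$ by stereographic projection. Consider the vector field on $R[i]$ given by $F(z)^2$ for $|z| \leq 1$ and by $z^2$ for $|z| \geq 1$. It is continuous and has no zero. In the coordinate $1/z$ it is the constant field $-1$ near $\infty$, so it extends to $S^2$ as required.
\end{proof}

In the second example no point is lost, but the universe is both odd and even.

\begin{example}\label{ex2}
Let $\Gamma = \Z + \Z H + \Z\alpha H$, and let
\[ E = \Gamma \cup \{\theta H + j + \tfrac12 : \theta \in \R \setminus (\Z + \Z\alpha),\ j \in \Z\}. \]
This set is invariant under the maps $x \mapsto \pm x + \gamma$ with $\gamma \in \Gamma$. Let $D_2 = \{x \in E : 0 \leq x < H\}$. It is a discrete order with endpoints $0$ and $H-1$, and $S(x) = (x+1) \bmod H$. Let $\cF_2$ consist of the constant maps and the maps $x \mapsto (\pm x + \gamma) \bmod H$ with $\gamma \in \Gamma$, and let $\fD_2 = (D_2,<,\cF_2)$.

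For every $c \in \R H + \Q$, the sets $\{x \in D_2 : x < c\}$ and $\{x \in D_2 : x > c\}$ are intervals or empty. So for each nonconstant member of $\cF_2$, we can split $D_2$ into at most two intervals on each of which it has the form $\pm x + \gamma$ with $\gamma \in \Gamma$. Conditions (a) and (b) follow, since $\gamma - x < x$ means $x > \gamma/2$. By Lemma~\ref{qe}, $\fD_2$ is an NIP inductive order.

Consider the involutions
\[ \sigma_1(x) = (-x) \bmod H, \qquad \sigma_2(x) = (\alpha H - x) \bmod H. \]
None of $H/2$, $\alpha H/2$ and $(1+\alpha)H/2$ lies in $E$. Hence $0$ is the only fixed point of $\sigma_1$, and $\sigma_2$ has no fixed point.
\end{example}

To prove the pigeonhole principle in $\fD_2$ we count its definable sets by elements of $\Lambda$. This is an Euler characteristic in the sense of Kraj\'{\i}\v{c}ek and Scanlon \cite{KS}.

\begin{prop}\label{count}
There is a function $\#$ from the definable sets of $\fD_2$ to $\Lambda$ which is additive on disjoint unions, invariant under definable bijections, and positive on nonempty sets. Hence every definable injection from a definable subset of $D_2^k$ to itself is surjective.
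\end{prop}

\begin{proof}
Write $D = D_2$. Call $f : D^k \to \Lambda$ \emph{piecewise polynomial} if $D^k$ has a finite definable partition such that $f$ is given on each part by a polynomial over $\Lambda$. For $P \in \Lambda[X]$, let $\widehat{P} \in \Lambda[X]$ be the unique polynomial with $\widehat{P}(0) = 0$ and $\widehat{P}(X+1) - \widehat{P}(X) = P(X)$. Define
\[ \sum_{x \in [a,b]} P(x) = \widehat{P}(b+1) - \widehat{P}(a). \]
This is additive under subdivision of $[a,b]$. On a finite interval it is the ordinary sum, and on an infinite interval $P$ is determined by its values. So we obtain a well-defined $\Lambda$-linear operator $\sum_x$ on the piecewise polynomial functions on $D$.

If $f(y,x)$ is piecewise polynomial on $D^{k+1}$, then $\sum_x f(y,x)$ is piecewise polynomial on $D^k$. Indeed, by Lemma~\ref{qe} we can partition $D^k$ into finitely many definable sets such that, over each of them, $f(y,\cdot)$ is given by fixed polynomials on consecutive intervals whose endpoints are constants or of the form $\pm y_i + \gamma$ with $\gamma \in \Gamma$.

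\begin{claim}\label{fubini}
If $f$ is piecewise polynomial on $D^2$, then $\sum_x \sum_y f = \sum_y \sum_x f$.
\end{claim}

By linearity and the description just given, we may assume that $f$ is a monomial $P(x,y)$ on a set
\[ A = \{(x,y) \in D^2 : x \in [a,b],\ y \leq t(x)\} \]
and is zero elsewhere, where $t : [a,b] \to D$ is constant or of the form $\pm x + \gamma$ with $\gamma \in \Gamma$. For a rectangle, both iterated sums equal the product of two single sums. So we may assume that $t$ is not constant, and remove from $A$ the rectangle where $y < \min\{t(a),t(b)\}$. Since $t$ maps $[a,b]$ onto an interval of $D$, the assertion becomes one of
\begin{align*}
\sum_{x \in [a,b]}\ \sum_{y \in [a+\gamma,\,x+\gamma]} P &= \sum_{y \in [a+\gamma,\,b+\gamma]}\ \sum_{x \in [y-\gamma,\,b]} P, \\
\sum_{x \in [a,b]}\ \sum_{y \in [\gamma-b,\,\gamma-x]} P &= \sum_{y \in [\gamma-b,\,\gamma-a]}\ \sum_{x \in [a,\,\gamma-y]} P.
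\end{align*}
In each equation, both sides are polynomials in $a,b,\gamma$ with rational coefficients depending only on $P$. They agree whenever $a \leq b$ and $\gamma$ are ordinary integers, so they are the same polynomial. This proves Claim~\ref{fubini}.

\begin{claim}\label{positive}
If $f$ is piecewise polynomial on $D$, nonnegative, and not identically zero, then $\sum_x f > 0$.
\end{claim}

It is enough to treat a nonzero polynomial $P$ which is nonnegative on an infinite interval $[a,b]$. Then $\theta(a) < \theta(b)$. Regard $P$ as an element of $\R[H,X]$ of total degree $m$, let $P_m$ be its homogeneous part of degree $m$, and put $p(\theta) = P_m(1,\theta)$. This is a nonzero real polynomial. For $x \in D$, the element $P(x)$ of $\Lambda$ is $p(\theta(x))H^m$ plus terms of lower degree. Every real number between $\theta(a)$ and $\theta(b)$ is $\theta(x)$ for some $x \in [a,b]$, so $p \geq 0$ on that real interval. The top homogeneous part of $\widehat{P}$ is an antiderivative of $P_m$ with respect to $X$. Therefore
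\[ \widehat{P}(b+1) - \widehat{P}(a) = \left( \int_{\theta(a)}^{\theta(b)} p(\theta)\,d\theta \right) H^{m+1} + \text{terms of lower degree}, \]
which is positive. This proves Claim~\ref{positive}.

\medskip

For definable $X \subseteq D^k$, let $\#X$ be the iterated sum of its characteristic function. By Claim~\ref{fubini}, this does not depend on the order of summation. It is additive and equals $1$ on singletons. By repeated use of Claim~\ref{positive}, it is positive on nonempty sets. If $G$ is the graph of a definable bijection $X \to Y$, then summing first over the coordinates of $Y$ gives $\#G = \#X$, and summing first over those of $X$ gives $\#G = \#Y$. Finally, if $f : X \to X$ is a definable injection, then $\#(X \setminus f[X]) = 0$, so $f$ is surjective.
\end{proof}

\begin{thm}\label{second}
Let $T$ be a complete o-minimal theory of expansions of real closed fields. Some model of $T$ has a definably complete, locally o-minimal, NIP expansion which satisfies the pigeonhole principle and Brouwer's theorem in every dimension, but not the Borsuk--Ulam theorem.
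\end{thm}

\begin{proof}
Take $\fR(\fD_2)$, which is definably complete, locally o-minimal and NIP by Theorem~\ref{transfer} and Proposition~\ref{nip}. The pigeonhole principle follows from Proposition~\ref{count} and parts (2) and (4) of Theorem~\ref{transfer}. Brouwer's theorem follows from Proposition~\ref{count} and Theorem~\ref{brouwer}.

Let $Y = \{x \in D_2 : x < \sigma_1(x)\}$ and $Z = \{x \in D_2 : x < \sigma_2(x)\}$. These sets are pseudofinite, and
\[ Y \sqcup \sigma_1[Y] \sqcup \{\min D_2\} = D_2 = Z \sqcup \sigma_2[Z]. \]
By Proposition~\ref{fail}(2), the Borsuk--Ulam theorem fails.
\end{proof}

\begin{remark}
Local o-minimality cannot be strengthened to viscerality in Theorems~\ref{first} and~\ref{second}. If every infinite definable subset of a definably complete field has interior, then every definable subset of the line has finite boundary, and so the field is o-minimal.

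We have shown that the pigeonhole principle implies Brouwer's theorem only for fields of the form $\fR(\fD)$. The proof cuts a definable curve into a pseudofinite family of definable arcs. We do not know whether the implication holds in all definably complete fields.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABB} J. Aisenberg, M. L. Bonet and S. Buss, \emph{2-D Tucker is PPA complete}, J. Comput. System Sci. 108 (2020).

\bibitem{Aj2} M. Ajtai, \emph{Parity and the pigeonhole principle}, in: Feasible Mathematics, Birkh\"auser, 1990.

\bibitem{Aj1} M. Ajtai, \emph{The complexity of the pigeonhole principle}, Combinatorica 14 (1994).

\bibitem{AF} M. Aschenbrenner and A. Fischer, \emph{Definable versions of theorems by Kirszbraun and Helly}, Proc. London Math. Soc. 102 (2011).

\bibitem{BB} J. Baldwin and M. Benedikt, \emph{Stability theory, permutations of indiscernibles, and embedded finite models}, Trans. Amer. Math. Soc. 352 (2000).

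\bibitem{BO} A. Berarducci and M. Otero, \emph{Transfer methods for o-minimal topology}, J. Symbolic Logic 68 (2003).

\bibitem{CD} X. Chen and X. Deng, \emph{On the complexity of 2D discrete fixed point problem}, Theoret. Comput. Sci. 410 (2009).

\bibitem{CGS} A. Chernikov, D. Galvin and S. Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. 26 (2020).

\bibitem{CS} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013).

\bibitem{DG} A. Dolich and J. Goodrick, \emph{Tame topology over definable uniform structures}, Notre Dame J. Formal Logic 63 (2022).

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{For1} A. Fornasiero, \emph{Tame structures and open cores}, preprint, 2010.

\bibitem{For2} A. Fornasiero, \emph{Locally o-minimal structures and structures with locally o-minimal open core}, Ann. Pure Appl. Logic 164 (2013).

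\bibitem{FH} A. Fornasiero and P. Hieronymi, \emph{A fundamental dichotomy for definably complete expansions of ordered fields}, J. Symbolic Logic 80 (2015).

\bibitem{FM} H. Friedman and C. Miller, \emph{Expansions of o-minimal structures by sparse sets}, Fund. Math. 167 (2001).

\bibitem{Hier} P. Hieronymi, \emph{An analogue of the Baire category theorem}, J. Symbolic Logic 78 (2013).

\bibitem{Hirsch} M. W. Hirsch, \emph{A proof of the nonretractibility of a cell onto its boundary}, Proc. Amer. Math. Soc. 14 (1963).

\bibitem{JS} F. Jahnke and P. Simon, \emph{NIP henselian valued fields}, Arch. Math. Logic 59 (2020).

\bibitem{KS} J. Kraj\'{\i}\v{c}ek and T. Scanlon, \emph{Combinatorics with definable sets: Euler characteristics and Grothendieck rings}, Bull. Symbolic Logic 6 (2000).

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986).

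\bibitem{Meir} N. Meir, \emph{Pseudo-finite sets, pseudo-o-minimality}, J. Symbolic Logic 86 (2021).

\bibitem{Miller} C. Miller, \emph{Expansions of dense linear orders with the intermediate value property}, J. Symbolic Logic 66 (2001).

\bibitem{Pap} C. H. Papadimitriou, \emph{On the complexity of the parity argument and other inefficient proofs of existence}, J. Comput. System Sci. 48 (1994).

\bibitem{Ren} A. Rennet, \emph{The non-axiomatizability of o-minimality}, J. Symbolic Logic 79 (2014); arXiv:1203.2715.

\bibitem{Sch} H. Schoutens, \emph{O-minimalism}, J. Symbolic Logic 79 (2014).

\bibitem{Servi} T. Servi, \emph{On the First-Order Theory of Real Exponentiation}, Edizioni della Normale, Pisa, 2008.

\end{thebibliography}

\end{document}
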